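\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{rmk}{Remark}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bu}{\bar{B}}
\newcommand{\Bl}{\underline{B}}

\title{A short proof of strong efficiency for importance sampling
of heavy-tailed iterated random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be the stationary solution of $Z_{n+1}=\Psi_{n+1}(Z_n)$, where the $\Psi_n$ are i.i.d.\ random functions close to affine maps $z\mapsto A_nz+B_n$, and $\log\max(A_1,B_1)$ is heavy-tailed. Chen, Rhee and Zwart constructed a state-dependent importance sampling estimator of $\P(Z>x)$ and showed that it is unbiased and strongly efficient. Their proof rests on the efficiency theorem of Blanchet and Glynn, the Pakes--Veraverbeke theorem, and Dyszewski's tail estimate for $Z$. We give a short, self-contained proof that invokes none of these. One product martingale bounds the second moment of the estimator. The matching lower bound for $\P(Z>x)$ comes from a single step of the recursion: in stationarity, an upcrossing of a level is exactly as likely as a downcrossing.
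\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\{\Psi_n\}_{n\geq1}$ be i.i.d.\ random continuous functions on $\mathbb{R}$. They drive the Markov chain $Z_{n+1}=\Psi_{n+1}(Z_n)$, whose stationary law can be studied through the backward iterates
$$Z^{(0)}\triangleq0,\qquad Z^{(n)}\triangleq\Psi_1\circ\cdots\circ\Psi_n(0).$$
In the setting of this paper, $Z^{(n)}$ increases to a finite limit $Z$, which has the stationary law. With $T(x)\triangleq\inf\{n\geq0:Z^{(n)}>x\}$, the rare event of interest is
$$\{Z>x\}=\{T(x)<\infty\}.$$
The basic case is $\Psi_n(z)=A_nz+B_n$ with positive coefficients, where $Z$ is the stochastic perpetuity $\sum_{k\geq1}A_1\cdots A_{k-1}B_k$.

An unbiased estimator $L(x)$ of $\P(Z>x)$, simulated under a measure $\Q$, is called strongly efficient when
\begin{equation}\label{eq:eff}
\sup_{x>1}\frac{\E^{\Q}L^2(x)}{\P(Z>x)^2}<\infty.
\end{equation}
Under the Cram\'er condition, efficient estimators were found by \citet{BLZ} and \citet{CDV}. The heavy-tailed case is due to \citet{CRZ}. They dominate the backward iterates by means of a random walk, and they apply the change of measure of \citet{BG} to that walk until it passes a suitable level. Their main result (Theorem 6; all numbers refer to the arXiv version of 2016) says that the resulting estimator is unbiased and satisfies \eqref{eq:eff}. Its proof combines three substantial results: Theorem 3 of \citet{BG}, the Pakes--Veraverbeke asymptotics for the maximum of a random walk \citep{Ver}, and the lower bound for $\P(Z>x)$ in \citet[Theorem 3.1]{Dys}.

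In this paper we prove the same theorem directly. Write $\bar F_I$ for the integrated tail of an increment of the walk. All that \eqref{eq:eff} requires is a pair of bounds, valid for large $x$,
$$\E^{\Q}L^2(x)\leq C\,\bar F_I(\log x)^2,\qquad \P(Z>x)\geq c\,\bar F_I(\log x),$$
with arbitrary positive constants. In particular, the tail of the maximum of the walk never has to be estimated, and neither the Pakes--Veraverbeke theorem nor the subexponentiality of $\bar F_I$ plays any role.

The main simplification concerns the second bound. The proofs of such bounds in \citet{Dys} and \citet{Kor16,Kor20} sum over the time of a single big jump, and control the rest of the path by the law of large numbers. We use no path estimate. If $Z=\Psi_1(Z')$, where $Z'$ is a copy of $Z$ independent of $\Psi_1$, then
$$\P(Z'\leq z<Z)=\P(Z\leq z<Z').$$
Integrate this identity against $dz/z$ over $(x,\infty)$. The left side gives at least a constant times $\bar F_I(\log x)$, because one large coefficient causes an upcrossing. The right side gives at most a constant times $\P(Z>x)$, because downward steps have an integrable bound on the logarithmic scale. The idea of extracting a lower bound from stationarity is taken from \citet[Theorem 5.1]{FKZ}, who apply it to the Lindley recursion. Unlike the big-jump proofs, our argument does not give the sharp constant, which \eqref{eq:eff} does not need.

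For the first bound we condense the argument of \citet{BG}. After telescoping, the squared likelihood ratio is controlled by the hazard rates of the passage time, and a mean-one martingale finishes the estimate. This martingale is a probabilistic form of their two-valued Lyapunov function. It replaces their Theorem 2, Proposition 2 and the verification in their Theorem 3, and it yields the same constant. The estimator and the dominating walk are those of \citet{CRZ}.

Section~\ref{sec:prelim} contains two short lemmas, on the class $S^*$ and on hazard rates. Section~\ref{sec:model} describes the model and the dominating walk. In Section~\ref{sec:main} we prove the lower bound and then the main result, Theorem~\ref{thm:main}.

\section{Notation and Preliminary Results}\label{sec:prelim}
We write $y^{\pm}=\max(\pm y,0)$ and $\log^+y=\log\max(y,1)$. For a random variable $\xi$, put
$$\bar F(t)\triangleq\P(\xi>t),\qquad \bar F_I(t)\triangleq\int_t^\infty\bar F(u)\,du,\qquad \mu_\pm\triangleq\E\xi^{\pm}.$$

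\begin{defn}
The variable $\xi$ is in the class $S^*$ if $\bar F$ is everywhere positive, $\mu_+<\infty$, and
\begin{equation}\label{eq:Sstar}
\int_0^t\bar F(t-u)\bar F(u)\,du\sim2\mu_+\bar F(t),\qquad t\to\infty.
\end{equation}
\end{defn}

Such a variable is long-tailed \citep{Klu}: for each $c\in\mathbb{R}$,
\begin{equation}\label{eq:long}
\bar F(t+c)\sim\bar F(t),\quad\text{and hence}\quad\bar F_I(t+c)\sim\bar F_I(t).
\end{equation}
We recall the standard reason. For $t>2c>0$, half of the integral in \eqref{eq:Sstar} is at least $\bar F(t)\int_0^c\bar F+\bar F(t-c)\int_c^{t/2}\bar F$. Dividing by $\bar F(t)$ and letting $t\to\infty$ gives $\limsup\bar F(t-c)/\bar F(t)\leq1$, and \eqref{eq:long} follows. By monotonicity, \eqref{eq:long} is uniform for bounded $c$.

Suppose now that $\xi\in S^*$ has a finite negative mean $-m$, so that $m=\mu_--\mu_+$. Let $W\geq0$ be independent of $\xi$, with $\P(W>t)=\min\{1,\bar F_I(t)/m\}$ for $t\geq0$. The change of measure is built from the positive functions
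\begin{equation}\label{eq:GH}
G(t)\triangleq\P(W>t),\qquad H(t)\triangleq\P(\xi+W>t)=\E G(t-\xi),\qquad t\in\mathbb{R}.
\end{equation}
Note that $G(t)=1$ for $t<0$.

The next lemma is Proposition 3 of \citet{BG}; see \citet{DW} for a related estimate. We keep the decomposition of Blanchet and Glynn, but a signed measure takes the place of their integration by parts.

\begin{lemma}\label{lem:GH}
As $t\to\infty$, $H(t)-G(t)=o(\bar F(t))$.
\end{lemma}
\begin{proof}
We have $H(t)-G(t)=\P(W\leq t<W+\xi)-\P(W+\xi\leq t<W)$. Fix $c\geq0$ with $\bar F_I(c)\leq m$. On $(c,\infty)$ the variable $W$ has density $\bar F/m$. Its law on $[0,\infty)$ is therefore $m^{-1}\bar F(u)\,du+\nu(du)$, where $\nu$ is a finite signed measure on $[0,c]$ of total mass $1-\mu_+/m$. For $t>c$, relations \eqref{eq:Sstar} and \eqref{eq:long} give
\begin{align*}
\frac{\P(W\leq t<W+\xi)}{\bar F(t)}
&=\frac1m\int_0^t\frac{\bar F(t-u)\bar F(u)}{\bar F(t)}\,du+\int_{[0,c]}\frac{\bar F(t-u)}{\bar F(t)}\,\nu(du)\\
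&\to\frac{2\mu_+}{m}+1-\frac{\mu_+}{m}=\frac{\mu_-}{m}.
\end{align*}
By \eqref{eq:long} and dominated convergence, the other term has the same limit:
$$\frac{\P(W+\xi\leq t<W)}{\bar F(t)}=\frac1m\int_0^\infty\frac{\bar F(t+u)}{\bar F(t)}\,\P(\xi\leq-u)\,du\to\frac{\mu_-}{m}.\qedhere$$
\end{proof}

The second lemma holds for any stopping time on any filtered probability space. Empty products equal $1$.

\begin{lemma}\label{lem:hazard}
Let $\tau$ be a stopping time of $\{\mathcal F_k\}_{k\geq0}$, with hazard rates $p_k\triangleq\Q(\tau=k+1\mid\mathcal F_k)$. For every $\delta\in(0,1)$,
$$\E^{\Q}\left[\I{\tau<\infty}\prod_{k=0}^{\tau-1}\frac1{1-\delta p_k}\right]\leq\frac1{1-\delta}.$$
\end{lemma}
\begin{proof}
The product
$$N_n\triangleq\prod_{k=0}^{n-1}\frac{1-\delta\I{\tau=k+1}}{1-\delta p_k}$$
is a positive martingale with mean $1$, since its $k$-th factor has conditional mean $1$ given $\mathcal F_k$. For $n\geq\tau$ we have $N_n\geq(1-\delta)\prod_{k<\tau}(1-\delta p_k)^{-1}$. Apply Fatou's lemma.
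\end{proof}

\section{Stochastic Perpetuity and Iterated Random Functions}\label{sec:model}
Following \citet[Section 3]{CRZ}, we attach to the recursion a random walk $S_n(\gamma)=\xi_1+\cdots+\xi_n$ with $S_0(\gamma)=0$, a level $s(x)$, and the passage time
$$\tau_\gamma(x)\triangleq\inf\{n\geq0:S_n(\gamma)>s(x)\}.$$
They are chosen so that $\tau_\gamma(x)\leq T(x)$. From now on the notation of Section~\ref{sec:prelim} refers to $\xi=\xi_1$.

\subsection{Stochastic Perpetuity}
The construction is easiest to see when all payments are equal to one.

\begin{example}\label{ex:unit}
Let $\Psi_n(z)=A_nz+1$, where $\E\log A_1\in(-\infty,0)$. For $\gamma_1\in(0,-\E\log A_1)$, take $\xi_n=\log A_n+\gamma_1$ and $s(x)=\log x+\log(1-e^{-\gamma_1})$. If $n<\tau_\gamma(x)$, then
$$Z^{(n)}=\sum_{k=0}^{n-1}e^{S_k(\gamma)-k\gamma_1}\leq\frac{e^{s(x)}}{1-e^{-\gamma_1}}=x.$$
Thus $\tau_\gamma(x)\leq T(x)$.
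\end{example}

\subsection{Iterated Random Functions}
In general, let $\omega_n=(\Psi_n,A_n,B_n,D_n)$, $n\geq1$, be i.i.d., with $\Psi_n$ continuous, $A_n>0$, $D_n\geq0$ and
\begin{equation}\label{eq:sandwich}
A_nz+B_n-D_n\leq\Psi_n(z)\leq A_nz^++B_n^++D_n,\qquad z\in\mathbb{R}.
\end{equation}
Put $\Bl_n\triangleq B_n-D_n$ and $\Bu_n\triangleq\max(B_n^++D_n,1)$.

\begin{assumption}\label{ass}
In addition to \eqref{eq:sandwich}, the following hold.
\begin{description}
\item[a)] $Z^{(n)}$ is nondecreasing in $n$, and $\P(\Psi_1(0)>0)>0$.
\item[b)] $\E\log^+(1/A_1)<\infty$ and $\E\log^+|\Bl_1|<\infty$.
\item[c)] As $z\to\infty$,
\begin{gather*}
\P(\max(A_1,\Bl_1)>z)\sim\P(\max(A_1,\Bu_1)>z),\\
\P(A_1>z,\ \Bl_1\leq-z)=o\bigl(\P(\max(A_1,\Bu_1)>z)\bigr).
\end{gather*}
\end{description}
\end{assumption}

\begin{rmk}
The positive random Lipschitz functions of \citet[Assumption 2]{CRZ} satisfy Assumption~\ref{ass}. Their conditions on the Lipschitz constant and on a logarithmic moment of order $1+\eta$ will not be used. Taking $D_n=0$ covers their perpetuities, where $A_n,B_n>0$ and $\log A_1$ and $\log^+B_1$ are integrable.
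\end{rmk}

For $\gamma=(\gamma_1,\gamma_2)\in(0,\infty)^2$, define
\begin{equation}\label{eq:walk}
\xi_n\triangleq\max(\log A_n,\ \log\Bu_n-\gamma_2)+\gamma_1,\qquad s(x)\triangleq\log x-\gamma_2+\log(1-e^{-\gamma_1}).
\end{equation}
The increments are bounded below, so their mean is finite whenever it is negative.

\begin{lemma}\label{lem:walk}
Let Assumption~\ref{ass} hold, and suppose that $\E\xi_1<0$ and $\xi_1\in S^*$. Then $\tau_\gamma(x)\leq T(x)$ for all $x>1$, the limit $Z$ is a.s.\ finite, and for every $\lambda>0$,
\begin{equation}\label{eq:tail}
\P(\max(A_1,\Bu_1)>\lambda z)\sim\bar F(\log z),\qquad z\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
Iterate the bound $\Psi_k(z)^+\leq A_kz^++\Bu_k$, and use $A_k\leq e^{\xi_k-\gamma_1}$ and $\Bu_k\leq e^{\gamma_2+\xi_k-\gamma_1}$. For $n<\tau_\gamma(x)$ this gives
$$Z^{(n)}\leq\sum_{k=1}^nA_1\cdots A_{k-1}\Bu_k\leq e^{\gamma_2}\sum_{k=1}^ne^{S_k(\gamma)-k\gamma_1}\leq\frac{e^{\gamma_2+s(x)}}{1-e^{-\gamma_1}}=x.$$
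Hence $\tau_\gamma(x)\leq T(x)$. By the strong law of large numbers $\sup_nS_n(\gamma)<\infty$, so $Z<\infty$ a.s. Finally, \eqref{eq:tail} follows from \eqref{eq:long}, because $|\xi_1-\log\max(A_1,\Bu_1)|\leq\gamma_1+\gamma_2$.
\end{proof}

The next section uses \eqref{eq:walk} only through Lemma~\ref{lem:walk} and the fact that $s(x)-\log x$ is constant. The walk and level of Example~\ref{ex:unit} have these properties too when $\xi_1\in S^*$, so the results below also apply to that choice.

\section{Asymptotic Lower Bound and Strong Efficiency}\label{sec:main}

\subsection{Asymptotic Lower Bound}

\begin{lemma}\label{lem:lower}
Under the hypotheses of Lemma~\ref{lem:walk},
$$\liminf_{x\to\infty}\frac{\P(Z>x)}{\bar F_I(\log x)}>0.$$
\end{lemma}
\begin{proof}
Let $Z'\triangleq\lim_n\Psi_2\circ\cdots\circ\Psi_n(0)$. This variable has the law of $Z$ and is independent of $\omega_1$. By continuity and \eqref{eq:sandwich},
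$$Z=\Psi_1(Z')\geq A_1Z'+\Bl_1.$$
Subtracting $\P(Z'\leq z,\,Z\leq z)$ from both sides of $\P(Z'\leq z)=\P(Z\leq z)$, we get
\begin{equation}\label{eq:balance}
\P(Z'\leq z<Z)=\P(Z\leq z<Z').
\end{equation}

\emph{Downcrossings.} The variable $R\triangleq\log^+\bigl((1+|\Bl_1|)/A_1\bigr)$ is independent of $Z'$, and it is integrable by Assumption~\ref{ass}~b). If $z\geq1$ and $Z\leq z$, then $Z'\leq(z+|\Bl_1|)/A_1\leq ze^R$. Therefore, for $x\geq1$,
\begin{equation}\label{eq:down}
\int_x^\infty\P(Z\leq z<Z')\frac{dz}z\leq\E\int_x^\infty\I{Z'e^{-R}\leq z<Z'}\frac{dz}z\leq\E\bigl[R\,\I{Z'>x}\bigr]=\E[R]\,\P(Z>x).
\end{equation}

\emph{Upcrossings.} By Assumption~\ref{ass}~a), there is an $\varepsilon\in(0,1)$ with $\P(Z>\varepsilon)>0$. Let $z>0$. If $\max(A_1,\Bl_1)>2z/\varepsilon$, then $\varepsilon A_1+\Bl_1>z$, unless both $A_1>z$ and $\Bl_1\leq-z$. Hence
\begin{align*}
\P(Z'\leq z<Z)&\geq\P(\varepsilon<Z'\leq z)\,\P(\varepsilon A_1+\Bl_1>z)\\
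&\geq\P(\varepsilon<Z'\leq z)\Bigl[\P\bigl(\max(A_1,\Bl_1)>2z/\varepsilon\bigr)-\P(A_1>z,\ \Bl_1\leq-z)\Bigr].
\end{align*}
By Assumption~\ref{ass}~c) and \eqref{eq:tail}, the last line is asymptotic to $\P(Z>\varepsilon)\bar F(\log z)$. Integrating against $dz/z$ over $(x,\infty)$ and using \eqref{eq:balance} and \eqref{eq:down}, we arrive at
$$\E[R]\,\P(Z>x)\geq(1-o(1))\,\P(Z>\varepsilon)\,\bar F_I(\log x).\qedhere$$
\end{proof}

\subsection{Strong Efficiency}
With $G$ and $H$ as in \eqref{eq:GH}, set
$$v_\gamma(y)\triangleq G(s(x)-y),\qquad w_\gamma(y)\triangleq H(s(x)-y)=\E v_\gamma(y+\xi_1).$$
Let $\mathcal F_k\triangleq\sigma(\omega_1,\dots,\omega_k)$. For a shift $a_*\leq0$, the sampling measure $\Q=\Q^\gamma_{a_*}$ is defined step by step. Given $\mathcal F_k$, on $\{k<\tau_\gamma(x)\}$ the input $\omega_{k+1}$ has density
$$\frac{v_\gamma(S_k(\gamma)+\xi_{k+1}+a_*)}{w_\gamma(S_k(\gamma)+a_*)}$$
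with respect to its original law. On $\{k\geq\tau_\gamma(x)\}$ it has its original law. Up to time $\tau_\gamma(x)$, the walk thus moves according to the kernel $P(y,dz)\,v_\gamma(z+a_*)/w_\gamma(y+a_*)$, where $P$ is its kernel under $\P$. The estimator is
$$L_T(x)\triangleq\I{T(x)<\infty}\prod_{k=1}^{\tau_\gamma(x)}\frac{w_\gamma(S_{k-1}(\gamma)+a_*)}{v_\gamma(S_k(\gamma)+a_*)}.$$

\begin{thm}[\citealp{CRZ}, Theorem 6]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\E\xi_1<0$ and $\xi_1\in S^*$, and fix $\delta\in(0,1)$. There is an $a_*\leq0$, not depending on $x$, such that
\begin{equation}\label{eq:shift}
-\delta\leq\frac{v_\gamma^2(y)-w_\gamma^2(y)}{\P(\xi_1>s(x)-y)\,w_\gamma(y)}\qquad\text{for all }y\leq s(x)+a_*.
\end{equation}
For every such $a_*$, we have $\E^{\Q}L_T(x)=\P(Z>x)$ for all $x>1$, and
$$\sup_{x>1}\frac{\E^{\Q}L_T^2(x)}{\P(Z>x)^2}<\infty.$$
\end{thm}

\begin{proof}
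Write $a=-a_*$ and $\tau=\tau_\gamma(x)$.

\emph{Choice of the shift.} In the variable $t=s(x)-y$, condition \eqref{eq:shift} reads
\begin{equation}\label{eq:shift2}
\left(\frac{G(t)}{H(t)}\right)^2\geq1-\delta\,\frac{\bar F(t)}{H(t)}\qquad\text{for all }t\geq a.
\end{equation}
This does not involve $x$. Since $(G/H)^2\geq1-2(H-G)/H$, Lemma~\ref{lem:GH} shows that it holds for all large $a$.

\emph{Unbiasedness.} On $\{\tau=n\}$ only the first $n$ inputs are reweighted, so the product in $L_T(x)$ is the density of $\P$ with respect to $\Q$ on this event. Thus $\E^{\Q}[L_T(x)\I{\tau=n}]=\P(T(x)<\infty,\,\tau=n)$. Summing over $n\geq0$ and using $\tau\leq T(x)$ gives $\E^{\Q}L_T(x)=\P(Z>x)$.

\emph{Second moment.} Put $U_k\triangleq s(x)+a-S_k(\gamma)$, so that $\tau$ is the first $k$ with $U_k<a$. Regrouping the product and using $G(U_\tau)\geq G(a)$, we find on $\{\tau<\infty\}$ that
\begin{equation}\label{eq:telescope}
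L_T(x)\leq\prod_{k=1}^{\tau}\frac{H(U_{k-1})}{G(U_k)}\leq\frac{G(U_0)}{G(a)}\prod_{k=0}^{\tau-1}\frac{H(U_k)}{G(U_k)}.
\end{equation}
Let $k<\tau$. If $\xi_{k+1}>U_k$, then $U_{k+1}<0$, so $\tau=k+1$ and $G(U_{k+1})=1$. Consequently
$$p_k\triangleq\Q(\tau=k+1\mid\mathcal F_k)\geq\frac{\bar F(U_k)}{H(U_k)}.$$
Since $U_k\geq a$, \eqref{eq:shift2} now gives $(H(U_k)/G(U_k))^2\leq(1-\delta p_k)^{-1}$. Square \eqref{eq:telescope}, recall that $L_T(x)=0$ on $\{\tau=\infty\}$, and apply Lemma~\ref{lem:hazard}. The result is
\begin{equation}\label{eq:second}
\E^{\Q}L_T^2(x)\leq\frac{G(s(x)+a)^2}{(1-\delta)\,G(a)^2}\qquad\text{for all }x>1.
\end{equation}

\emph{Conclusion.} By \eqref{eq:long}, $G(s(x)+a)\sim\bar F_I(\log x)/m$. So Lemma~\ref{lem:lower} provides an $x_0>1$ such that $\P(Z>x_0)>0$ and $G(s(x)+a)/\P(Z>x)$ is bounded on $[x_0,\infty)$. On $(1,x_0]$ this ratio is at most $1/\P(Z>x_0)$. Together with \eqref{eq:second}, this proves the theorem.
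\end{proof}

\begin{rmk}
Two misprints in the arXiv version of \citet{CRZ} have been corrected above. First, a minus sign is missing in the tail of $W$ given before their Theorem 6. Second, their form of \eqref{eq:shift} has $\P(\log A_1>-y)$ in the denominator, and this probability may vanish. Condition \eqref{eq:shift} is condition (11) of \citet{BG}, written for the walk $S_n(\gamma)$ and the level $s(x)$.

Every shift that satisfies the printed inequality for all $x>1$ is covered by Theorem~\ref{thm:main}. Indeed, choose $x>1$ with $s(x)\leq0$. Then $\P(\log A_1>-y)\leq\P(\xi_1>s(x)-y)$, and \eqref{eq:shift2} follows. Moreover, if $\bar F(t)=O(\P(\log A_1>t))$, as in Example~\ref{ex:unit}, then Lemma~\ref{lem:GH} also produces a shift satisfying the printed inequality.
\end{rmk}

\begin{rmk}
Higher moments need no further work. For $r\geq1$ we have $(G/H)^r\geq1-r(H-G)/H$, so \eqref{eq:shift2} holds with exponent $r$ in place of $2$ once $a$ is large. For such a shift, the same proof gives $\sup_{x>1}\E^{\Q}L_T^r(x)/\P(Z>x)^r<\infty$. This is the moment bound that \citet[Section 6]{CRZ} use to remove the bias caused by truncating the recursion.
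\end{rmk}

\end{document}
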